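\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbf R}
\def\B{\mathbf B}
\def\Hm{\mathcal H}
\def\CC{\mathcal C}
\def\VV{\mathcal V}
\def\epsilon{\varepsilon}
\def\div{\mathrm{div}}
\def\dist{\mathrm{dist}}

\begin{document}

\title[A Bernstein Type Theorem]{A Bernstein Type Theorem for the Minimal Surface Equation in Half Space with Neumann Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2\leq n\leq7$, we prove without any growth assumption that every solution of the minimal surface equation in $\R^n_+$ with constant Neumann boundary value is affine. This fails for $n\geq8$, where we obtain the same conclusion from a one-sided linear bound along the boundary alone, or from one-sided bounds on $n-7$ tangential derivatives.
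\end{abstract}

\maketitle

\section{Introduction}

The rigidity of minimal graphs over a half space has been studied under several boundary conditions. Jiang, Wang and Zhu \cite{JWZ} proved that a solution of the minimal surface equation in $\R^n_+$ with affine Dirichlet value or constant Neumann value is affine, provided that
\begin{equation}\label{lingro}
|u(x)|\leq K(|x|+1)\quad\hbox{in $\R^n_+$}
\end{equation}
for some constant $K$. They asked whether \eqref{lingro} can be dropped, in the Neumann case for $n\leq7$. The Dirichlet case was settled in all dimensions by Edelen and Wang \cite{EW}, and extended to anisotropic integrands by Du, Mooney, Yang and Zhu \cite{DMYZ}. For graphs with constant contact angle, Liouville theorems were obtained by Wang, Wei and Zhang \cite{WWZ}. The corresponding Bernstein theorem is known for $n\leq4$, and for $n\leq7$ under restrictions on the angle; see Edelen, Li and Zhu \cite{ELZ} and Wang and Zhang \cite{WZ}. The anisotropic free boundary condition is treated in \cite{WWXZ1,WWXZ2}. Zero Neumann value reduces to the case of entire solutions by reflection. A nonzero Neumann value is covered by none of these later works, and we know of no improvement on \cite{JWZ} in that case. Our main result answers the Neumann question of \cite{JWZ}.

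\begin{theorem}\label{main}
Let $2\leq n\leq7$ and $\tau\in\R$. If $u\in C^2(\R_+^n)\cap C^1(\overline{\R_+^n})$ satisfies
\begin{align}
\div\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)&=0\quad\hbox{in $\R_+^n$,}\label{mse}\\
\partial_{x_n}u&=\tau\quad\hbox{on $\partial\R_+^n$,}\label{neu}
\end{align}
then $u$ is affine.
\end{theorem}

\begin{remark}
The bound $n\leq7$ cannot be raised. The non-affine entire solution $U$ on $\R^8$ of Bombieri, De Giorgi and Giusti \cite{BDG} is even in $x_8$, so it is a counterexample for $n=8$ and $\tau=0$. For $n\geq9$ and any $\tau$, a counterexample is
$$u(x)=\tau x_n+\sqrt{1+\tau^2}\,U(x_1,\ldots,x_8).$$
The only case which we do not decide is $n=8$, $\tau\neq0$.
\end{remark}

In higher dimensions some hypothesis is therefore needed, but much less than \eqref{lingro} is enough.

\begin{theorem}\label{high}
Let $n\geq8$, and let $u\in C^2(\R_+^n)\cap C^1(\overline{\R_+^n})$ satisfy \eqref{mse}--\eqref{neu}. Then $u$ is affine under either of the following conditions.
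\begin{itemize}
\item[(a)] For $v=u$ or for $v=-u$, we have
$$\liminf_{R\to\infty}\frac1R\sup_{|x'|\leq R}v(x',0)<+\infty.$$
\item[(b)] At least $n-7$ of the functions $\partial_{x_1}u,\ldots,\partial_{x_{n-1}}u$ are bounded on one side, not necessarily the same side.
\end{itemize}
\end{theorem}

\begin{remark}
Condition (a) restricts $u$ on one side only, on the boundary only, and along one sequence of radii. It may be compared with the Liouville theorem of \cite{BDM} for entire solutions. Part (b) is the analogue of a theorem of Farina \cite{Fa}, from which it follows if $\tau=0$. The example $U(x_{n-7},\ldots,x_n)$ shows that $n-7$ cannot be replaced by $n-8$.
\end{remark}

Let us outline the proof. The graph of $u$ meets the wall $\{x_n=0\}$ at an angle whose cosine is $\pm\tau/\sqrt{1+|\nabla u|^2}$. For $\tau\neq0$ this angle depends on the solution. Thus reflection, the monotonicity formula and the stability inequality up to the boundary are not available for the graph itself. We recover all three for limits of rescaled graphs which are vertical cylinders.

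A one-sided gradient estimate shows that a blow-down of a non-affine solution contains the vertical axis. Translating along this axis, we trap the blow-down between two vertical cylinders through the origin. The boundary term in the first variation vanishes for such cylinders, so they are stationary with free boundary and have tangent cones. Stability is less immediate, because the graphs only provide a positive Jacobi field with an \emph{oblique} boundary condition. We remove the oblique term by averaging the logarithm of this field in the vertical direction. Dimension reduction and the theorem of Simons \cite{Si} then show that both cylinders are flat. Hence so is the blow-down, and a boundary regularity theorem gives a contradiction.

The general scheme is the classical one of Fleming, De Giorgi and Federer, for which we refer to \cite{Gi}; it is carried out for constant contact angle in \cite{ELZ}. The gradient estimate combines a cut-off function of Korevaar's type \cite{Ko} (compare \cite{WWZ}) with two devices used in \cite{JWZ}: working with $u-\tau x_n$, and pushing the maximum point off the boundary as in Ma and Xu \cite{MX}. The density estimates are proved as in capillarity theory \cite{DM}. The regularity theorem follows the viscosity method of Savin \cite{Sa} and De Silva \cite{DS}, which was applied to capillary surfaces in \cite{DEGL}.

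Section 2 contains the a priori estimates, and Section 3 classifies the vertical limits. Theorems \ref{main} and \ref{high} are proved in Section 4. The boundary regularity theorem is proved in Appendix \ref{A}.

\section{Gradient and Height Estimates}

We fix $n\geq2$ and $\tau\in\R$, and adopt the following conventions.
\begin{itemize}
\item[(i)] We write $x=(x',x_n)\in\R^n$ and $X=(x,t)\in\R^{n+1}$, and set $H=\R^n_+\times\R$ and $P=\partial H$. Balls in $\R^n$ and $\R^{n+1}$ are denoted by $B_r(x)$ and $\B_r(X)$, and $B_r^+=B_r(0)\cap\R^n_+$.
\item[(ii)] A \emph{solution} is a function $u\in C^2(\R_+^n)\cap C^1(\overline{\R_+^n})$ satisfying \eqref{mse}--\eqref{neu}. It is smooth up to the boundary; see \cite[Remark 1.4]{JWZ} and \cite{Li}. Its graph over $\overline{\R^n_+}$ is $M_u$, and
$$E_u=\{X\in H;\ t<u(x)\},\quad W=\sqrt{1+|\nabla u|^2},\quad\nu=\frac{(-\nabla u,1)}{W}.$$
The family of these graphs is invariant under dilations, translations parallel to $P$, and orthogonal maps of $x'$.
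\item[(iii)] We put $e=e_n+\tau e_{n+1}$. By \eqref{neu}, $e$ is an inward tangent vector of $M_u$ along $\partial M_u=M_u\cap P$, and
\begin{equation}\label{angle}
|\nu_n|=|\tau|\nu_{n+1}\leq\kappa:=\frac{|\tau|}{\sqrt{1+\tau^2}}<1\quad\hbox{on $\{x_n=0\}$.}
\end{equation}
\item[(iv)] To describe nearly vertical surfaces we use the linear coordinates
$$z=x_1,\qquad y=(x_2,\ldots,x_{n-1},t-\tau x_n,x_n)\in\R^n,$$
in which $\partial_{y_{n-1}}=e_{n+1}$ and $\partial_{y_n}=e$. We set
$$D_r=\{y;\ |y|<r,\ y_n\geq0\},\qquad Q_r=\{(y,z);\ y\in D_r,\ |z|<r\}.$$
\item[(v)] On a minimal hypersurface $M$, the gradient, Laplacian and second fundamental form are $\nabla^M$, $\Delta$ and $A$. Recall that $\Delta\nu+|A|^2\nu=0$.
\item[(vi)] Positive constants $c$ and $C$ depend only on $n$ and $\tau$, unless we say otherwise. Sets of locally finite perimeter are identified up to null sets. Standard facts on perimeter minimizers are taken from \cite{Gi,Ma}.
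\end{itemize}

\subsection{One-sided Gradient Estimate}

\begin{lemma}\label{grad}
If $u$ is a solution and $x_0\in\overline{B^+_{R/4}}$, then
$$|\nabla u(x_0)|\leq\exp\Big\{C+CR^{-2}\Big(\sup_{B_R^+}u-u(x_0)\Big)^2\Big\}.$$
\end{lemma}

\begin{proof}
Write $M=M_u$, and let $L$ be the invertible linear map $L\xi=\xi+\tau\xi_{n+1}e_n$ of $\R^{n+1}$. Set
$$\omega=\sqrt{1+|\nabla u-\tau e_n|^2},\qquad h=\frac{\omega}{W}=|L\nu|,$$
so that $c\leq h\leq C$. By \eqref{neu} and its tangential derivatives, $\partial_{x_n}\omega=0$ on $\partial\R^n_+$.

Let $\Pi$ be the orthogonal projection onto $(L\nu)^\perp$. In an orthonormal frame of $M$,
$$\Delta h=-|A|^2h+h^{-1}\sum_i|\Pi L\nabla^M_i\nu|^2.$$
Since $\nabla_i^M\nu\perp\nu$, we have $|\Pi L\nabla^M_i\nu|=\min_\lambda|L(\nabla^M_i\nu-\lambda\nu)|\geq c|\nabla^M_i\nu|$. Together with $\Delta\log W=|A|^2+|\nabla^M\log W|^2$, this gives
$$\Delta\log\omega\geq c|A|^2+|\nabla^M\log W|^2-|\nabla^M\log h|^2.$$
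From $h^2=1+2\tau\nu_nW^{-1}+\tau^2W^{-2}$ we get
$$|\nabla^M\log h|\leq CW^{-1}\big(|A|+|\nabla^M\log W|\big).$$
Hence there is $W_0=W_0(n,\tau)$ such that, wherever $W\geq W_0$,
\begin{equation}\label{sub}
\Delta\log\omega\geq\tfrac12|\nabla^M\log W|^2+\tfrac12|\nabla^M\log h|^2\geq\tfrac14|\nabla^M\log\omega|^2.
\end{equation}

We may assume $R=1$ and $\sup_{B_1^+}u=0$. Put
$$m=1+|\tau|-u(x_0),\qquad k=600nm^2,\qquad\varphi=1+\frac{u}{2m}+x_n-2|x|^2.$$
Then $\varphi\leq2$ in $B_1^+$, $\varphi\leq0$ for $|x|=1$, and $\varphi(x_0)\geq3/8$. Thus
$$\Phi=\log\omega+k\log\varphi$$
attains its maximum over $\overline{B_1^+}\cap\{\varphi>0\}$ at some $\bar x$ with $|\bar x|<1$. On $\partial\R^n_+$ we have $\partial_{x_n}\Phi=k\varphi^{-1}(1+\tau/(2m))>0$, so $\bar x$ is an interior point.

Suppose that $W(\bar x)\geq\max\{W_0,40m\}$. At $\bar x$ we then have
$$|\nabla^M\varphi|\geq\nabla^M\varphi\cdot e_{n+1}\geq\frac{1-W^{-2}}{2m}-\frac5W\geq\frac1{4m}.$$
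Moreover $\Delta\varphi=-2\Delta|x|^2\geq-4n$, and $\nabla^M\log\omega=-k\varphi^{-1}\nabla^M\varphi$ at $\bar x$. By \eqref{sub},
$$0\geq\frac{\varphi^2}{k}\Delta\Phi\geq\Big(\frac k4-1\Big)\frac1{16m^2}-8n>0,$$
which is absurd. Hence $\omega(\bar x)\leq Cm$, and $\Phi(x_0)\leq\Phi(\bar x)$ gives
\[\omega(x_0)\leq Cm(16/3)^k\leq\exp(Cm^2).\qedhere\]
\end{proof}

\begin{lemma}\label{super}
If a solution $u$ is not affine, then
$$\lim_{R\to\infty}\frac1R\sup_{B_R^+}u=+\infty,\qquad\lim_{R\to\infty}\frac1R\inf_{B_R^+}u=-\infty.$$
\end{lemma}

\begin{proof}
If $\sup_{B_{R_k}^+}u\leq KR_k$ along a sequence $R_k\to\infty$, then $\nabla u$ is bounded by Lemma \ref{grad}. So \eqref{lingro} holds, and $u$ is affine by \cite[Theorem 1.3]{JWZ}. For the second limit, note that $-u$ is a solution with $-\tau$ in place of $\tau$.
\end{proof}

\subsection{Compactness and Height Estimate}
Let $\CC$ be the closure in $L^1_{\rm loc}(\overline H)$ of the family of all sets $E_u$, where $u$ is a solution. It has the invariances listed in (ii). For $E\in\CC$, let $\mu_E$ be the restriction of $|D\chi_E|$ to the open set $H$, and let $M(E)$ be its support in $\R^{n+1}$. Thus $X\in\overline H$ lies outside $M(E)$ exactly when $\chi_E$ is constant on some $\B_r(X)\cap H$. In particular $M(E_u)=M_u$.

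\begin{lemma}\label{cpt}
The family $\CC$ is compact, and each $E\in\CC$ has the following properties.
\begin{itemize}
\item[(a)] $\mu_E(\B_r(X))\leq Cr^n$ for every ball. If $X\in M(E)$, then both $E\cap\B_r(X)$ and $(H\setminus E)\cap\B_r(X)$ have volume at least $cr^{n+1}$.
\item[(b)] $E$ minimizes perimeter under compactly supported changes in $H$. Moreover $\Hm^n(M(E)\cap P)=0$ and $\mu_E=\Hm^n\llcorner M(E)$.
\item[(c)] If $E_k\to E$ in $\CC$, then $M(E_k)\to M(E)$ locally in the Hausdorff sense, and as multiplicity one varifolds in all of $\R^{n+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $E=E_u$, and extend $\nu$ to $\overline H$ independently of $t$. Then $\div\,\nu=0$, so $E$ minimizes perimeter in $H$. Let $G$ be $E\cap\B_r(X)$ or $(H\setminus E)\cap\B_r(X)$, and let $v(r)$ be its volume. For almost every $r$, the boundary of $G$ consists of a part of $M_u$ of area $a$, a part of $P$ of area $b$, and a spherical part of area $v'(r)$. The divergence theorem for $\nu$ and for $e_n$, with \eqref{angle}, gives
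$$a\leq\kappa b+v',\qquad b\leq a+v'.$$
Hence $a+b\leq Cv'\leq Cr^n$, and the isoperimetric inequality gives $v^{n/(n+1)}\leq Cv'$. If $X\in M_u$, then $v(r)>0$ for all $r>0$, and integration gives $v\geq cr^{n+1}$. This proves (a) for $E_u$. The area bound passes to $\CC$ by lower semicontinuity, and shows that $\CC$ is compact.

Let $E_k\to E$. Every $X\in M(E)$ is a limit of points of $M(E_k)$, since otherwise $\chi_E$ would be constant near $X$. Taking the $E_k$ to be subgraphs, we obtain the volume bounds for all $E\in\CC$. These in turn show that every accumulation point of a sequence $X_k\in M(E_k)$ belongs to $M(E)$. This proves (a) and the Hausdorff convergence.

By the compactness theorem for minimizers, $E$ is minimizing in $H$, we have $\mu_E=\Hm^n\llcorner(M(E)\cap H)$, and the varifolds converge in $H$. By the trace theorem for $BV$ functions, $E$ has density $0$ or $1$ relative to $H$ at $\Hm^n$-almost every point of $P$. By (a), no such point lies in $M(E)$. This proves (b). Finally, any weak limit $\mu$ of $\mu_{E_k}$ in $\R^{n+1}$ is supported in $M(E)$ and satisfies $\mu(\B_r(X))\leq Cr^n$. So $\mu(P)=0$ by (b), and the varifolds converge in $\R^{n+1}$.
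\end{proof}

As a consequence, the boundary values of a solution control its height.

\begin{lemma}\label{height}
If $u$ is a solution, then $\dist(X,\partial M_u)\leq Cx_n$ for all $X=(x,t)\in M_u$. In particular, for all $R>0$,
\begin{equation}\label{ht}
\sup_{B_R^+}u\leq\sup_{|x'|\leq(1+C)R}u(x',0)+CR.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the first assertion fails. After translating and rescaling, we find solutions $u_k$ and points $X_k\in M_{u_k}$ with $X_k\to0$ and $\dist(X_k,\partial M_{u_k})=2$. We may assume $E_{u_k}\to E$. For large $k$ the graphs have no boundary in $\B_1(0)$. By Lemma \ref{cpt}, $M(E)$ is then a stationary varifold in $\B_1(0)$, which lies in $\overline H$ and contains $0$.

By the strong maximum principle of Solomon and White \cite{SW}, if the support of a stationary $n$-varifold lies on one side of a smooth connected minimal hypersurface and touches it, then it contains that hypersurface. Thus $P\cap\B_1(0)\subset M(E)$, contrary to Lemma \ref{cpt}(b). To get \eqref{ht}, compare $(x,u(x))$ with a nearest point of $\partial M_u$.
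\end{proof}

\section{Vertical Limits}

Let $\VV$ be the family of sets $F\subset\R^n_+$ with $F\times\R\in\CC$, and define $\Gamma(F)$ by $M(F\times\R)=\Gamma(F)\times\R$. As a cross-section of a minimizing cylinder, $F$ minimizes perimeter in $\R^n_+$. By Lemma \ref{cpt}(b),
\begin{equation}\label{null}
\Hm^{n-1}(\Gamma(F)\cap\partial\R^n_+)=0.
\end{equation}
We call $F$ \emph{flat} if $F=\{x\in\R^n_+;\ x_1<0\}$ after an orthogonal map of $x'$.

\subsection{Stationarity of Vertical Limits}

\begin{lemma}\label{stat}
Let $F\in\VV$ and $\Gamma=\Gamma(F)$. Then $\int_\Gamma\div_\Gamma Y=0$ for every $Y\in C^1_c(\R^n;\R^n)$ with $Y\cdot e_n=0$ on $\partial\R^n_+$.
\end{lemma}

\begin{proof}
Choose solutions with $E_{u_k}\to F\times\R$, and write $M_k=M_{u_k}$. Let $Z=\chi(t)(Y(x),0)$, where $\chi\in C^1_c(\R)$ has integral one. The inner conormal of $M_k$ is $\eta=(e_n-\nu_n\nu)/\sqrt{1-\nu_n^2}$. By \eqref{angle}, $|Z\cdot\eta|\leq C|Z|/W$ on $\partial M_k$. The area element of $\partial M_k$ is at most $W\,dx'$. With $\pi(x',0,t)=(x',0)$, we obtain
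$$\Big|\int_{M_k}\div_{M_k}Z\Big|=\Big|\int_{\partial M_k}Z\cdot\eta\Big|\leq C\sup|Z|\ \Hm^{n-1}\big(\pi(\partial M_k\cap\mathrm{spt}\,Z)\big).$$
By Hausdorff convergence, the sets on the right eventually lie in any given neighborhood of a fixed compact subset of $\Gamma\cap\partial\R^n_+$. Their measure tends to zero by \eqref{null}. By Lemma \ref{cpt}(c), the left side tends to $|\int_\Gamma\div_\Gamma Y|$.
\end{proof}

Let $x_0\in\Gamma(F)\cap\partial\R^n_+$. Radial fields centered at $x_0$ are admissible in Lemma \ref{stat}, so the monotonicity formula holds for the ratio $r^{1-n}\Hm^{n-1}(\Gamma(F)\cap B_r(x_0))$. A limit $F'$ of $(F-x_0)/r_i$ with $r_i\to0$ or $r_i\to\infty$ will be called a \emph{blow-up} or a \emph{blow-down} at $x_0$. By Lemma \ref{cpt}, such limits exist, belong to $\VV$, satisfy $0\in\Gamma(F')$, and have constant ratio at $0$. Hence they are cones. As usual, if $F$ is a cone, its blow-ups at $x_0$ are invariant under translations along $\R x_0$.

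\begin{lemma}\label{regpt}
Let $F\in\VV$ and $x_0\in\Gamma(F)\cap\partial\R^n_+$, and let $E_{u_k}\to F\times\R$.
\begin{itemize}
\item[(a)] If some blow-up at $x_0$ is flat, then near $x_0$ the set $\Gamma(F)$ is a smooth hypersurface with boundary which meets $\partial\R^n_+$ orthogonally. Near each point $(x_0,t)$, the graphs $M_{u_k}$ converge to $\Gamma(F)\times\R$ smoothly up to the boundary.
\item[(b)] If $x_0=0$ and some blow-down is flat, then $F$ is flat.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $(x_0,t)=0$ and that the flat limit is $\{x_1<0\}$. Let $0<\epsilon\leq\epsilon_1$, with $\epsilon_1$ from Theorem \ref{reg}. For $r=r_i$ with $i$ large, $|z|\leq\epsilon r/2$ on $(\Gamma(F)\times\R)\cap Q_{2r}$. By Lemmas \ref{cpt} and \ref{height} there are $X_k\in\partial M_{u_k}$ with $X_k\to0$. Theorem \ref{reg} applies to $(M_{u_k}-X_k)/r$ for large $k$. Hence $M_{u_k}$ converges smoothly in $Q_{r/10}$ to a graph $z=f(y)$ with $|\nabla f|\leq C\epsilon$. Along its boundary this graph is tangent to $e$ and to $e_{n+1}$, hence to $e_n$. This proves (a). In case (b), letting $i\to\infty$ and then $\epsilon\to0$ gives $\Gamma(F)=\{x_1=0\}\cap\overline{\R^n_+}$.
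\end{proof}

\subsection{Stability of Vertical Cones}
In the next lemma, the test function is not required to vanish on $\partial\R^n_+$.

\begin{lemma}\label{stab}
Let $F\in\VV$ be a cone which is invariant under translations along a linear subspace $V\subset\partial\R^n_+$. Assume that each point of $\Gamma(F)\setminus V$ is either a regular interior point or a boundary point with a flat blow-up. Then
$$\int_{\Gamma(F)}|A|^2\zeta^2\leq\int_{\Gamma(F)}|\nabla^\Gamma\zeta|^2\quad\hbox{for all $\zeta\in C^1_c(\Gamma(F)\setminus V)$.}$$
\end{lemma}

\begin{proof}
It is enough to treat one component $\Gamma$ of $\Gamma(F)\setminus V$. Put $N=\Gamma\times\R$ and $\rho(x)=\dist(x,V)$. In this proof $C$ may depend on $F$.

{\sl Step 1.} We construct a smooth function $g$ on $N$ with
\begin{align}
\Delta g+|\nabla^Ng|^2+|A|^2&=0\quad\hbox{in $N$,}\label{g1}\\
\partial_{e_n}g+\tau\partial_tg&=0\quad\hbox{on $\partial N$,}\label{g2}\\
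|\nabla^Ng|&\leq C/\rho\quad\hbox{in $N$.}\label{g3}
\end{align}
Choose solutions with $E_{u_k}\to F\times\R$. Near each point of $N$, the graphs $M_{u_k}$ converge smoothly with multiplicity one. This follows from De Giorgi's theorem (recalled in Appendix \ref{A}) at interior points, and from Lemma \ref{regpt} at boundary points. On $M_{u_k}$, the last component $\nu^k_{n+1}$ of the normal is a positive Jacobi field. Near an interior point of $N$, the Harnack inequality and Schauder estimates bound all derivatives of $\log\nu^k_{n+1}$ of positive order, uniformly in $k$.

Near a boundary point, write $M_{u_k}$ as $z=f_k(y)$, as in the proof of Lemma \ref{regpt}. Then
$$q_k=\frac{\nu_{n+1}^k}{|\nu^k_1|}=\pm\partial_{y_{n-1}}f_k>0.$$
We differentiate the equation and the boundary condition of $f_k$ with respect to $y_{n-1}$. This gives a uniformly elliptic problem
$$a^{ij}\partial_{y_iy_j}q_k+b^i\partial_{y_i}q_k=0,\qquad\partial_{y_n}q_k=0\ \hbox{ on $\{y_n=0\}$,}$$
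whose coefficients are bounded in every $C^j$, uniformly in $k$. The even extension of $q_k$ in $y_n$ is $C^2$, and solves a uniformly elliptic equation with bounded measurable coefficients. So the Krylov--Safonov Harnack inequality \cite[Corollary 9.25]{GT} holds for $q_k$ up to the boundary. With the Schauder estimates for oblique problems \cite[Section 6.7]{GT}, it again bounds all derivatives of $\log\nu^k_{n+1}$ of positive order.

As $N$ is connected, there are constants $c_k$ such that a subsequence of $\log\nu_{n+1}^k-c_k$ converges locally smoothly to a function $g$ on $N$. The Jacobi equation gives \eqref{g1}. In a boundary chart, the condition on $q_k$ gives $\partial_e(g-\log|\nu_1|)=0$ on $\partial N$. On $N$ we have $\partial_t\nu=0$. Since $\nu_n=0$ along $\partial N$, the conormal $e_n$ is a principal direction there, so $\partial_{e_n}\nu$ is parallel to $e_n$. Thus $\partial_e\nu_1=0$, and \eqref{g2} follows.

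Finitely many of the above charts cover the compact set $\{(x,0)\in N;\ x\perp V,\ |x|=1\}$. The size of a chart and the bounds in it depend only on $F$, and not on the approximating sequence. Dilations and translations along $V\times\R$ preserve $F\times\R$ and the class of solutions. The images of these charts under such maps cover $N$, and \eqref{g3} follows by scaling.

{\sl Step 2.} We average in $t$. For $T>1$ and $x\in\Gamma$, set
$$g_T(x)=\frac1{2T}\int_{-T}^Tg(x,t)\,dt,\qquad\lambda_T(x)=\frac{g(x,T)-g(x,-T)}{2T}.$$
By \eqref{g1}--\eqref{g3} and Jensen's inequality,
\begin{equation}\label{avg}
\Delta g_T+|\nabla^\Gamma g_T|^2+|A|^2\leq\frac{C}{T\rho}\ \hbox{ in $\Gamma$,}\qquad\partial_{e_n}g_T=-\tau\lambda_T\ \hbox{ on $\partial\Gamma$.}
\end{equation}
By \eqref{g3} we also have $|\lambda_T|\leq C/\rho$ and $|\nabla^\Gamma\lambda_T|\leq C/(T\rho)$. The segment from $x$ to $Tx$ lies in $\Gamma$, so
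$$|\lambda_T(x)|\leq|\lambda_T(Tx)|+\int_1^T\frac{C|x|}{Ts\rho(x)}\,ds\leq\frac{C(1+|x|\log T)}{T\rho(x)}.$$
Thus $\lambda_T\to0$ locally uniformly on $\Gamma$ as $T\to\infty$. Multiplying \eqref{avg} by $\zeta^2$ and integrating by parts, we get
\begin{align*}
\int_\Gamma|A|^2\zeta^2&\leq\int_\Gamma\big(2\zeta\nabla^\Gamma\zeta\cdot\nabla^\Gamma g_T-\zeta^2|\nabla^\Gamma g_T|^2\big)-\tau\int_{\partial\Gamma}\lambda_T\zeta^2+\frac CT\int_\Gamma\frac{\zeta^2}{\rho}\\
&\leq\int_\Gamma|\nabla^\Gamma\zeta|^2+o(1).
\end{align*}
Letting $T\to\infty$ finishes the proof.
\end{proof}

\subsection{Classification of Vertical Limits}
We call a subset $F$ of $\R^n_+$ or of $\R^n$ \emph{monotone} if
$$F+se_j\subset F\quad\hbox{for all $s\geq0$ and $1\leq j\leq n-7$.}$$
For $n\leq7$ every set is monotone. The property is preserved by translations, dilations and limits. We use the theorem of Simons in the following standard form.

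\begin{lemma}\label{simons}
Let $G=G_0\times V\subset\R^n$ be a monotone cone, where $V$ is a linear subspace, $G_0\subset V^\perp$ and $d=\dim V^\perp\geq3$. If $\partial G\setminus V$ is a nonempty, smooth, embedded, stable minimal hypersurface, then $\partial G$ is a hyperplane.
\end{lemma}

\begin{proof}
Suppose not. The link $\Lambda$ of $\partial G_0$ is connected, because two closed minimal hypersurfaces of a sphere intersect \cite{Fr}. So $A\not\equiv0$ on $\Lambda$, and the singular set of $\partial G$ is exactly $V$. For $j\leq n-7$, the outer normal satisfies $\nu_j\leq0$ and $\Delta_\Lambda\nu_j+|A|^2\nu_j=0$. Hence $\int_\Lambda|A|^2\nu_j=0$, and $\nu_j\equiv0$ by the strong maximum principle. Then $G$ and its singular set are invariant along $e_j$, so $e_j\in V$. Thus $d\leq7$, whatever $n$ is.

Using slowly varying cut-off functions on $V$, we see that $\partial G_0\setminus\{0\}$ is stable. By \cite{Si}, a stable minimal hypercone in $\R^d$ with smooth link and $3\leq d\leq7$ is a hyperplane. This is a contradiction.
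\end{proof}

\begin{lemma}\label{flat}
If $F\in\VV$ is monotone and $0\in\Gamma(F)$, then $F$ is flat.
\end{lemma}

\begin{proof}
A monotone member of $\VV$ has no singular point in $\R^n_+$. Otherwise Federer's dimension reduction would give a singular monotone minimizing cone $G_0\times V$, where $\partial G_0$ has an isolated singularity, contrary to Lemma \ref{simons}.

By Lemma \ref{regpt}(b), it suffices to prove the statement for cones. Suppose that it fails for some cone. Among all such cones, choose $F$ so that the subspace
$$V=\{a\in\partial\R^n_+;\ F+a=F\}$$
has the largest dimension. Write $F=F_0\times V$, where $F_0\subset\R^d_+$ and $d=n-\dim V$.

{\sl Case 1.} $d=1$. Then $F$ is empty or all of $\R^n_+$, contrary to $0\in\Gamma(F)$.

{\sl Case 2.} $d=2$. The boundary of $F_0$ in the open half plane consists of finitely many rays, and there is at least one. Suppose that two adjacent rays bound a sector, necessarily of angle $\alpha<\pi$. Remove from $F_0$, or add to it, the trapezoid whose vertices lie on these rays at distances $\delta$ and $1$ from the origin. This change is compactly supported in the open half plane. It alters the perimeter by
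$$2(1+\delta)\sin(\alpha/2)-2(1-\delta),$$
which is negative for small $\delta$. As $F_0$ is minimizing, there is exactly one ray. By Lemma \ref{stat} it is orthogonal to the boundary. So $F$ is flat, a contradiction.

{\sl Case 3.} $d\geq3$. A blow-up at a point $x_0\in(\Gamma(F)\cap\partial\R^n_+)\setminus V$ is invariant along $V+\R x_0$, so it is flat by the choice of $F$. Hence Lemma \ref{stab} applies. Let $G$ be the union of $F$ and its mirror image across $\partial\R^n_+$. This is a monotone cone. By Lemma \ref{regpt}(a) and the reflection principle, $\partial G\setminus V$ is a smooth embedded minimal hypersurface. It is stable, by Lemma \ref{stab} applied to each half. So $\partial G$ is a hyperplane by Lemma \ref{simons}. It is symmetric under the reflection, and differs from $\partial\R^n_+$ by \eqref{null}. Again $F$ is flat, a contradiction.
\end{proof}

\section{Proof of Main Theorems}

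\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{high}(b)]
Suppose that $u$ is not affine, and normalize $u(0)=0$. If $n\geq8$, we permute and reflect the variables $x_1,\ldots,x_{n-1}$ so that $\partial_{x_j}u\geq-K$ for $1\leq j\leq n-7$. Then
\begin{equation}\label{mono}
E_u+s(e_j-Ke_{n+1})\subset E_u\quad\hbox{for $s\geq0$ and $1\leq j\leq n-7$.}
\end{equation}

Set $u_k(x)=u(R_kx)/R_k$, where $R_k\to\infty$ is chosen so that $E_{u_k}\to E\in\CC$. Fix $t\in\R$ and $\delta>0$. By Lemma \ref{super}, $u_k$ takes the value $t$ in $B_\delta^+$ for all large $k$. Hence, by Lemma \ref{cpt}(c),
\begin{equation}\label{axis}
\{0\}\times\R\subset M(E).
\end{equation}

The sets $E-se_{n+1}\in\CC$ decrease as $s$ increases. So they converge as $s\to\pm\infty$, and the limits are invariant under vertical translations. We thus obtain $F_\pm\in\VV$ with
$$F_+\times\R\subset E\subset F_-\times\R.$$
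By \eqref{axis} and Lemma \ref{cpt}(c), $0\in\Gamma(F_\pm)$. Property \eqref{mono} passes to $F_\pm\times\R$, so $F_\pm$ are monotone. By Lemma \ref{flat} both are flat. Two nested flat sets coincide. Hence, after an orthogonal map of $x'$,
$$E=H\cap\{x_1<0\}.$$

It follows that $|z|\leq\epsilon_k$ on $M_{u_k}\cap Q_1$, with $\epsilon_k\to0$. Since $0\in M_{u_k}$, Theorem \ref{reg} writes $M_{u_k}$ near $0$ as $z=f_k(y)$ with $|\nabla f_k|\leq C\epsilon_k$. The normal at the origin is unchanged by scaling, so
$$\frac1{\sqrt{1+|\nabla u(0)|^2}}=\nu_{n+1}(0)\leq|\partial_{y_{n-1}}f_k(0)|\leq C\epsilon_k.$$
For large $k$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}(a)]
Replacing $(u,\tau)$ by $(-u,-\tau)$ if necessary, we may assume $v=u$. By \eqref{ht},
$$\liminf_{R\to\infty}\frac1R\sup_{B_R^+}u<+\infty,$$
and $u$ is affine by Lemma \ref{super}.
\end{proof}

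\appendix
\section{Boundary Regularity for Flat Solutions}\label{A}

We work in the coordinates $(y,z)$ of Section 2, and subscripts $i,j,n$ on functions denote derivatives in $y$. From the body of the paper, only Lemma \ref{cpt} is used. Let $(a^{ij}(p))$ be the inverse of the matrix $(\partial_{y_i}\cdot\partial_{y_j}+p_ip_j)$. A graph $z=f(y)$ is minimal and tangent to $e$ along $P$ exactly when
\begin{equation}\label{feq}
a^{ij}(\nabla f)f_{ij}=0,\qquad f_n=0\ \hbox{ on $\{y_n=0\}$.}
\end{equation}

\begin{theorem}\label{reg}
There is $\epsilon_1=\epsilon_1(n,\tau)>0$ with the following property. Let $M$ be the graph of a solution, with $0\in M$ and $|z|\leq\epsilon\leq\epsilon_1$ on $M\cap Q_1$. Then $M\cap Q_{1/8}$ is the graph $z=f(y)$ of a smooth solution of \eqref{feq} on $D_{1/8}$, and
$$\|f\|_{C^j(D_{1/8})}\leq C(n,\tau,j)\,\epsilon\quad\hbox{for all $j\geq0$.}$$
\end{theorem}

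We rely on two known results.

The first is De Giorgi's theorem \cite{Gi,Ma}. Suppose that $E$ minimizes perimeter in $\B_r(X)$, that $X\in\partial E$, and that $\partial E\cap\B_r(X)$ lies within distance $\delta r$ of a hyperplane, where $\delta\leq\delta_0(n)$. Then $\partial E\cap\B_{r/2}(X)$ is a single smooth graph over that hyperplane, with $j$-th derivatives bounded by $C(n,j)\delta r^{1-j}$.

The second is a special case of the $C^{1,\alpha}$ estimate of Milakis and Silvestre \cite{MS}. Let $|p|\leq1/4$, and let $f\in C(D_1)$ with $|f|\leq1$ solve $a^{ij}(p)f_{ij}=0$ in $\{y_n>0\}$. Assume that $f_n=0$ on $\{y_n=0\}$ in the viscosity sense. That is, for smooth $\phi$ we have $\phi_n\geq0$ at each boundary local maximum of $f-\phi$, and $\phi_n\leq0$ at each boundary local minimum. Then
\begin{equation}\label{ms}
\|f\|_{C^{1,\alpha}(D_{1/2})}\leq C_0,
\end{equation}
and the boundary condition holds classically there. Here $\alpha\in(0,1)$ and $C_0$ depend only on $n$ and $\tau$. We fix $\theta\in(0,1/4)$ with $C_0\theta^\alpha\leq1/4$.

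\begin{lemma}\label{improve}
There is $\epsilon_0=\epsilon_0(n,\tau)>0$ with the following property. Let $M$ be the graph of a solution with $0\in M$, and let $p\in\R^n$ satisfy $p_n=0$ and $|p|\leq1/4$. If $|z-p\cdot y|\leq\epsilon\leq\epsilon_0$ on $M\cap Q_1$, then there is $\tilde p$ with $\tilde p_n=0$ and $|\tilde p-p|\leq C_0\epsilon$ such that
$$|z-\tilde p\cdot y|\leq\theta\epsilon/2\quad\hbox{on $M\cap Q_\theta$.}$$
\end{lemma}

\begin{proof}
Suppose that the statement fails for graphs $M_k$, vectors $p^k\to p$ and numbers $\epsilon_k\to0$. Put $\mathcal L=a^{ij}(p)\partial_{y_iy_j}$ and
$$w_k=\frac{z-p^k\cdot y}{\epsilon_k}\quad\hbox{on $M_k\cap Q_1$,}$$
so that $|w_k|\leq1$.

{\sl Step 1.} We pass to the limit in the interior. The two components of $Q_1\setminus\{|z-p^k\cdot y|\leq\epsilon_k\}$ do not meet $M_k$. For large $k$ they lie on opposite sides of $M_k$, by the volume bounds of Lemma \ref{cpt}(a) at the origin. Hence
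\begin{equation}\label{onto}
\hbox{every $y\in D_1$ is the projection of a point of $M_k\cap Q_1$.}
\end{equation}
By De Giorgi's theorem, over compact subsets of $D_1\cap\{y_n>0\}$ the function $w_k$ is eventually a single-valued function of $y$, bounded in every $C^j$. Along a subsequence it converges there to a solution $f$ of $\mathcal Lf=0$.

For $y\in D_1$, let $\overline f(y)$ and $\underline f(y)$ be the largest and the smallest accumulation value of $w_k(y^k,z^k)$, over all sequences $(y^k,z^k)\in M_k\cap Q_1$ with $y^k\to y$. Then $\overline f$ is upper semicontinuous, $\underline f$ is lower semicontinuous, and both equal $f$ in $\{y_n>0\}$.

{\sl Step 2.} We verify the boundary condition. Let $\overline f-\phi$ have a local maximum at $y^0\in\{y_n=0\}$, and suppose that $\phi_n(y^0)<0$. Add $|y-y^0|^2+\delta y_n-Ky_n^2$ to $\phi$, with $\delta>0$ small and $K$ large. In a small neighborhood of $y^0$ the maximum is now strict, and $\phi_n<0$ and $\mathcal L\phi<0$. Along a subsequence, $w_k-\phi(y)$ then has a local maximum on $M_k$ at a point $X_k=(y^k,z^k)$ with $y^k\to y^0$.

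If $X_k\in\partial M_k$, the derivative of $w_k-\phi$ along the inward tangent vector $e$ is $-\phi_n>0$, which is impossible. Otherwise $M_k$ is tangent at $X_k$ to a level set of $z-p^k\cdot y-\epsilon_k\phi(y)$. Since $M_k$ is minimal, we get
$$\Delta(w_k-\phi)=-a^{ij}(p^k+\epsilon_k\nabla\phi)\phi_{ij}>0\quad\hbox{at $X_k$}$$
for large $k$, which is also impossible. Thus $\phi_n(y^0)\geq0$. In the same way, $\phi_n\leq0$ at each boundary local minimum of $\underline f-\phi$.

{\sl Step 3.} We show that $\overline f=\underline f$. Fix $y^0\in D_1\cap\{y_n=0\}$. For small $r$, put
$$m=\inf_{y^0+D_r}\underline f,\qquad\sigma(r)=\sup_{y^0+D_r}\overline f-m,\qquad y^*=y^0+(0,\ldots,0,r/4).$$
Assume $\sigma(r)>0$ and $f(y^*)-m\geq\sigma(r)/2$; if the second inequality fails, we argue symmetrically with $\overline f$. By the Harnack inequality, $f-m\geq c\sigma(r)$ on $\overline{B_{r/8}(y^*)}$. Consider
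$$\phi(y)=8^{-\gamma}c\,\sigma(r)\Big(\frac{r^\gamma}{|y-y^*|^\gamma}-2^\gamma\Big)\quad\hbox{on $\{r/8\leq|y-y^*|\leq r/2,\ y_n\geq0\}$,}$$
where $\gamma=\gamma(n,\tau)$ is so large that $\mathcal L\phi>0$. The function $\underline f-m-\phi$ is nonnegative on both spheres. It has no interior minimum. Since $\phi_n>0$ on $\{y_n=0\}$, Step 2 excludes a negative minimum there. Hence $\underline f-m\geq\phi$.

On $y^0+D_{r/8}$ we have $r/8\leq|y-y^*|\leq3r/8$. Therefore $\sigma(r/8)\leq(1-c')\sigma(r)$ with $c'=c'(n,\tau)>0$, and so $\overline f(y^0)=\underline f(y^0)$.

{\sl Step 4.} By Step 3, $f$ extends continuously to $D_1$, and $w_k-f(y)\to0$ uniformly on $M_k\cap Q_{1/2}$. In particular $f(0)=0$. By Step 2, \eqref{ms} applies. Thus $|\nabla f(0)|\leq C_0$, $f_n(0)=0$, and
$$|f(y)-\nabla f(0)\cdot y|\leq C_0\theta^{1+\alpha}\leq\theta/4\quad\hbox{in $D_\theta$.}$$
For large $k$, the vector $\tilde p=p^k+\epsilon_k\nabla f(0)$ has the required properties, a contradiction.
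\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
For small $\epsilon_1$, property \eqref{onto} holds for $M$. Given $\xi\in D_{1/2}\cap\{y_n=0\}$, choose $X_\xi=(\xi,z_\xi)\in M\cap Q_1$. Then $|z-z_\xi|\leq2\epsilon$ on $M\cap(X_\xi+Q_{1/2})$. We apply Lemma \ref{improve} at $X_\xi$ on the scales $\theta^i/2$, $i\geq0$, starting from $p=0$. At step $i$ the rescaled flatness is $2^{2-i}\epsilon$. The slopes stay below $8C_0\epsilon\leq1/4$, so the iteration continues. The slopes converge to a vector $p_\xi$ with $|p_\xi|\leq C\epsilon$. With $\beta\in(0,1)$ defined by $\theta^\beta=1/2$, we obtain
$$|z-z_\xi-p_\xi\cdot(y-\xi)|\leq C\epsilon\big(|y-\xi|+|z-z_\xi|\big)^{1+\beta}\quad\hbox{on $M\cap Q_1$.}$$
For small $\epsilon_1$ this implies $|z-z_\xi|\leq|y-\xi|$, and therefore
\begin{equation}\label{point}
|z-z_\xi-p_\xi\cdot(y-\xi)|\leq C\epsilon|y-\xi|^{1+\beta}\quad\hbox{on $M\cap Q_1$.}
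\end{equation}
In particular $z_\xi$ is unique. Comparing \eqref{point} at two boundary points $\xi,\xi'\in D_{1/4}$, and using \eqref{onto}, we get $|p_\xi-p_{\xi'}|\leq C\epsilon|\xi-\xi'|^\beta$.

Let $y\in D_{1/4}$ with $y_n>0$, and let $\xi=(y_1,\ldots,y_{n-1},0)$. By \eqref{point}, the part of $M\cap Q_1$ over $B_{y_n}(y)$ lies within distance $C\epsilon y_n^{1+\beta}$ of a hyperplane with slope $p_\xi$. By De Giorgi's theorem, it is a single graph $z=f$ near $y$, and
$$|\nabla f(y)-p_\xi|\leq C\epsilon y_n^\beta,\qquad|\nabla^2f(y)|\leq C\epsilon y_n^{\beta-1}.$$
For two points whose distance is less than half the larger of their heights, we use the second bound. For other pairs, we use the first bound and the H\"older continuity of $p_\xi$. This gives $\|f\|_{C^{1,\beta}(D_{1/4})}\leq C\epsilon$.

As $M$ is smooth and $\nabla f$ is bounded, $f$ is smooth up to $\{y_n=0\}$. It satisfies \eqref{feq}, whose coefficients are now bounded in $C^\beta$. The Schauder estimates for oblique problems \cite[Section 6.7]{GT} give the higher order bounds on $D_{1/8}$.
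\end{proof}

\end{document}
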